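\documentclass[aps,prd,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact solutions for ${\cal N}=2$ supersymmetric $SO(13)$ and $SO(14)$ gauge theories with vectors and spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give Seiberg--Witten geometries for the ${\cal N}=2$ $SO(14)$ gauge theory with a hypermultiplet in the ${\bf 64}$ and up to four vectors, and for the $SO(13)$ theory with a full ${\bf 64}$ and up to three vectors. All masses are arbitrary and the superconformal cases are included. These were the remaining unsolved $SO(N)$ theories with vectors and spinors. The geometry is an explicit elliptic threefold built from the $D_8$ ALE space and its Jacobian, the $E_8$ ALE space. We show that its periods define a prepotential with the correct one-loop term, and that its instanton series is the only one compatible with the semiclassical singularities of the gauge theory.
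\end{abstract}

\maketitle

\section{Introduction}

The Coulomb branch of a four-dimensional ${\cal N}=2$ gauge theory is governed by the periods of an auxiliary complex manifold \cite{sw}. For $SO(N)$ with vector matter this manifold is a hyperelliptic curve \cite{curves}. Spinor matter is compatible with asymptotic freedom or conformal invariance for $N\le 14$, but it generally requires other geometries, and these have been found case by case. (We do not distinguish $SO(N)$ from its spin cover.)

Most known solutions come from one of two methods. The first describes the theory by an ALE space fibered over a sphere \cite{klmvw}. Aganagic and Gremm used mirror symmetry to find such fibrations for $N=7,9,10,11,12$, with particular numbers of massless vectors and spinors \cite{ag}. Their construction does not reach $N=13,14$. Arbitrary masses for $N=8,10,12$ were later obtained by Higgsing $E_6$ and $E_7$ \cite{ty}. Tachikawa and Terashima gave these results a uniform shape, in which each hypermultiplet contributes a polynomial factor \cite{tt}. Their recipe applies when the index of each representation is at most the dual Coxeter number. For the ${\bf 64}$ of $SO(14)$ these numbers are 16 and 12, and they left this case open.

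The second method uses branes. Chacaltana, Distler and Trimm solved most of the conformal theories with spinors by compactifying the $(2,0)$ theory, including $SO(13)$ with half a ${\bf 64}$ \cite{cdt}. They argued that there is no such realization of $SO(13)$ with a full ${\bf 64}$ and three vectors, or of $SO(14)$ with a ${\bf 64}$ and four vectors. Curves have also been derived from five-brane webs, at lower rank \cite{webs}. The survey \cite{bt} lists these two as the only conformal $SO(N)$ theories with vectors and spinors that lack a solution, and we know of no later one. For $SO(14)$ with at most two vectors, blowup equations generate the instanton series order by order \cite{blowup}, but they do not supply a geometry.

In this paper we solve both theories, with all their masses. We keep the shape of the fibrations in \cite{ag,tt}, but use an ALE space of type $D_8$, one rank higher than the gauge group. The spinor is described by a function on its Jacobian. This function contributes a ${\bf 64}$ together with two vectors, and the vectors cancel the unwanted gauge bosons of $SO(16)$.

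We do not obtain the geometry from a string compactification. We write it down and derive the properties of its periods. To identify these periods with those of the gauge theory we use the standard physical input, which we take as given: instanton corrections are rational functions with poles only where a $W$ boson is classically massless, and near such a locus the light fields form the pure $SU(2)$ theory of \cite{sw}.

Section~\ref{iia} states the $SO(14)$ solution. Sections~\ref{iib} and \ref{iic} show that it has a prepotential, and Secs.~\ref{iid} and \ref{iie} determine the one-loop and instanton terms. Section~\ref{iif} treats $SO(13)$ and recovers a known $SO(12)$ solution as a check. We conclude in Sec.~\ref{iii}.

\section{Exact solutions from ALE fibrations}

The geometries of \cite{ag,ty,tt} have the form
\begin{equation}\label{general}
\zeta+\frac{qG}{\zeta}=W,\qquad
\Omega=\frac{dV\wedge d\zeta/\zeta}{d(W-\zeta-qG/\zeta)} ,
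\end{equation}
where $W$ and $G$ are functions of three coordinates with volume form $dV$, and $q$ counts instantons. We first recall their periods at weak coupling.

Suppose that $W$ is a small deformation of an ADE singularity, and that $G\neq0$ in a ball around it. Rescaling $\zeta$ turns Eq.~(\ref{general}) into $\zeta+q/\zeta=W/\sqrt G$. Let $\gamma$ be a vanishing cycle of $W/\sqrt G$ with critical value $c_\gamma$. Let $\pi_\gamma(\xi)$ be its period on the level set $W/\sqrt G=\xi$, for the residue form of $dV/\sqrt G$. There are two 3-cycles for each $\gamma$, with periods
\begin{equation}\label{AB}
A_\gamma=\frac1{2\pi i}\oint\pi_\gamma(\zeta+q/\zeta)\frac{d\zeta}{\zeta},\qquad
B_\gamma=\int_{q/\zeta_\gamma}^{\zeta_\gamma}\pi_\gamma(\zeta+q/\zeta)\frac{d\zeta}{\zeta},
\end{equation}
where $\zeta_\gamma+q/\zeta_\gamma=c_\gamma$. The $A$-cycles do not intersect each other, and their intersections with the $B$-cycles are given by the root lattice. Expanding the integrand in a Laurent series shows that $A_\gamma$ and $B_\gamma+A_\gamma\log q$ are holomorphic at $q=0$.

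For $q\to0$, $B_\gamma$ is twice the integral of $dV/W$ over the thimble of $\gamma$, cut off at $W=\sqrt{qG}$. Thus $G$ enters only through the cutoff, and
\begin{equation}\label{cutoff}
B_\gamma=B_\gamma\big|_{G=1}-\int_\gamma\log G\;\omega_0+O(q\log q),\qquad \omega_0=dV/dW .
\end{equation}

\subsection{The Calabi--Yau for $SO(14)$}\label{iia}

Let $\phi_1,\dots,\phi_7$ be the Coulomb parameters, $m$ the spinor mass and $m_1,\dots,m_4$ the vector masses. Put $\phi_8=\sigma=2m$. Define a monic quartic $R$ and a cubic $Q$ by
\begin{equation}\label{RQ}
P(s)=\prod_{i=1}^8(s-\phi_i^2)=R(s)^2-4sQ(s),\qquad R(0)=\phi_1\cdots\phi_8 .
\end{equation}
The coefficients of $s^7,s^6,s^5$ determine $R$, and then $Q$, as polynomials in the $\phi_i$. Set
\begin{equation}
g=su^2+R(s)u+Q(s),\qquad W=y^2-4g,\qquad dV=\frac{du\,dy\,ds}{\pi i}.
\end{equation}
The surface $T=\{W=0\}$ is the $D_8$ ALE space. Indeed, with $\hat R=2su+R$ it reads $\hat R^2-sy^2=P(s)$. For $s=v^2$ one has $2\pi i\,\omega_0=\pm dv\wedge d\log(\hat R+vy)$, so the roots have periods $\pm\phi_i\pm\phi_j$.

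Since $P(\sigma^2)=0$, the polynomial $g$ is a square at $s=\sigma^2$. Expanding in $z=s-\sigma^2$,
\begin{equation}
g=\beta^2+g_1z+g_2z^2+g_3z^3+uz^4,\qquad \beta=\sigma u+\frac{R(\sigma^2)}{2\sigma},
\end{equation}
where $\beta$ and the $g_k$ are polynomials in $u$ and the $\phi_i$. With $\rho=\sqrt u$, define
\begin{equation}
x=\rho y+z(g_3+2uz),\qquad X=x^2-4u\beta^2,\qquad
f(s)=\prod_{j=1}^4(s-m_j^2),\qquad f_0=f(\sigma^2).
\end{equation}
Our solution is
\begin{equation}\label{main}
\boxed{\ \zeta+\frac{q\,f(s)\,X}{\zeta}=y^2-4g(s,u)+qf_0\,u\ }
\end{equation}
with $\Omega$ as in Eq.~(\ref{general}). The dimensions of $s,u,y,x,\zeta$ are $2,6,7,10,14$, so $q$ is dimensionless and $\Omega$ has dimension one. For $N_f<4$ vectors we send masses to infinity, which replaces $qf$ by $\Lambda^{8-2N_f}\prod_{j\le N_f}(s-m_j^2)$.

The square root can be removed by using $x$ as a coordinate in place of $y$. Direct expansion gives
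\begin{equation}\label{biquad}
uW=X-4\Theta z-4\Delta z^2,\qquad
\Theta=ug_1+\tfrac12g_3x,\qquad \Delta=u(x+g_2)-\tfrac14g_3^2 ,
\end{equation}
and $\Theta^2+\Delta X=uW_{E_8}$, where
\begin{equation}\label{we8}
W_{E_8}=(x+g_2)(x^2-4u\beta^2)+g_1g_3x+ug_1^2+g_3^2\beta^2 .
\end{equation}
Writing $\lambda=qu^2$ and $G=fX$, and completing the square in $\zeta$, Eq.~(\ref{main}) becomes
\begin{equation}\label{k3}
\eta^2=H^2-4\lambda G,\qquad H=X+\lambda f_0-4\Theta z-4\Delta z^2,\qquad
\Omega\propto du\wedge\omega,\quad \omega=\rho\,\frac{dx\wedge dz}{\eta}.
\end{equation}
The right side of the first equation is a quartic in $z$. Denote its coefficients by $F_0,\dots,F_4$ and its classical invariants by
\begin{align}
I&=12F_0F_4-3F_1F_3+F_2^2,\nonumber\\
J&=72F_0F_2F_4+9F_1F_2F_3-27F_0F_3^2-27F_1^2F_4-2F_2^3 .
\end{align}
A genus one curve and its Jacobian have the same periods. We can therefore also present the solution as the hypersurface
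\begin{equation}\label{weier}
\hat y^2=\hat x^3-27\,\frac{I}{u^2}\,\hat x-27\,\frac{J}{u^3},\qquad
\Omega\propto\frac{du\wedge dx\wedge d\hat x}{\hat y}.
\end{equation}
This equation is polynomial. To see this, note that the discriminant of $H$ in $z$ is divisible by $u$. The invariants of $H^2$ are proportional to its square and cube, and the gradient of $J$ at $H^2$ is divisible by it. Finally, $\lambda$ is divisible by $u^2$.

We will establish three statements, for generic masses and small $q$. Below, $\alpha$ runs over the roots of $SO(14)$. The index $\mu$ runs over the weights of the four vectors and of the ${\bf 64}$, with masses $m_\mu$. The weights of the ${\bf 64}$ are $(\pm\frac12,\dots,\pm\frac12)$ with an even number of minus signs.
\begin{enumerate}
\item The periods of $\Omega$ are derived from a prepotential. Up to a constant quadratic form,
\begin{equation}\label{prep}
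{\cal F}=-\frac{a^2}{2}\log q+\frac12\sum_\alpha(\alpha\cdot a)^2\log(\alpha\cdot a)
-\frac12\sum_\mu(\mu\cdot a+m_\mu)^2\log(\mu\cdot a+m_\mu)+\sum_{k\ge1}q^k{\cal F}_k .
\end{equation}
\item The ${\cal F}_k$ are Weyl invariant rational functions of degree two. They are polynomial in the masses and have poles only at $\alpha\cdot a=0$. Near such a hyperplane the periods have the singularities of the pure $SU(2)$ theory, in the sense specified in Sec.~\ref{iie}.
\item These properties determine the series (\ref{prep}), up to a redefinition of $q$ and terms independent of $a$.
\end{enumerate}
The first two statements hold for the gauge theory by the input described in the Introduction. The third then identifies the two prepotentials to all instanton orders. The statements for $N_f<4$ follow by taking the limit above.

\subsection{The $K3$ fibration}\label{iib}

We first show that there are exactly fourteen independent periods besides the masses. At fixed $u$, Eq.~(\ref{k3}) is a double cover of ${\bf P}^1\times{\bf P}^1$ branched along a curve of bidegree $(4,4)$. Its resolution is a $K3$ surface $K_u$. Here $G$ is counted with a double zero at $x=\infty$.

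Several lines split in this cover. These are the components of $G=0$, namely $s=m_j^2$, $x=\pm2\rho\beta$ and $x=\infty$. The line $z=0$ also splits, since there
\begin{equation}
\eta^2=(X+\lambda f_0)^2-4\lambda f_0X=(X-\lambda f_0)^2 .
\end{equation}
This is the purpose of the last term in Eq.~(\ref{main}). In addition there is an $A_3$ singularity at $x=z=\infty$. Let $N\subset H^2(K_u)$ be spanned by the two rulings, the components of the split lines and the $A_3$ curves.

The form $\omega$ is orthogonal to $N$. Because of the factor $\rho$, it takes values in the local system $V$ obtained by twisting $N^\perp$ with the sign of $\rho$. The space $N$ has monodromy only at $u=0,\infty$, so it contributes no 3-cycles. Apart from cycles around $u=\infty$, the 3-cycles are thus dual to $H^1({\bf P}^1,j_*V)$, where $j$ is the inclusion of the smooth locus. If $V$ has no invariant vector, the Euler characteristic formula gives
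\begin{equation}\label{euler}
\dim H^1({\bf P}^1,j_*V)=\sum_pd_p-2\,{\rm rank}\,V ,
\end{equation}
where $d_p$ is the codimension of the subspace fixed by the monodromy at $p$.

To describe $V$, let $q\to0$. Then $K_u$ degenerates to two copies of ${\bf P}^1\times{\bf P}^1$ glued along the elliptic curve $E=\{H=0\}$. The first copy is blown up at the sixteen zeros of $G$ on $E$. For such a degeneration $H^2$ has a filtration with quotients $H^1(E)$, $L$ and $H^1(E)$. Here $L$ consists of pairs of divisor classes with equal degree on $E$, modulo $(E,-E)$ \cite{friedman}.

Let $h_x,h_z$ be the classes of the lines of constant $x$ and $z$. Denote the exceptional classes on $s=m_j^2$ by $e_j^\pm$. Denote those on $x=\pm2\rho\beta$ by $e_\pm$ and $e_\pm'$, with $e_\pm$ at $z=0$, and those at infinity by $e^\infty_1,\dots,e^\infty_4$. Then $N$ is generated by $(h_x,h_x)$, $(h_z,h_z)$ and the following classes on the first copy:
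\begin{equation}\label{N}
h_z-e_j^+-e_j^-,\quad h_x-e_\pm-e'_\pm,\quad h_z-e_+-e_-,\quad
h_x-e_1^\infty-e_2^\infty,\quad e_k^\infty-e_{k+1}^\infty .
\end{equation}
Solving the orthogonality conditions, we find that the complement of $N$ in $L$ has the basis
\begin{equation}\label{six}
e_j^+-e_j^-,\qquad \nu_0=e_+-e_--e'_++e'_-,\qquad
\nu_\infty=\Big(2h_z-2e_+'-2e_-'-\sum_ke_k^\infty,\,-2h_z\Big).
\end{equation}
Hence $V$ has rank $2+6+2=10$.

A singular point of the cover satisfies $H^2=4\lambda G$ and $H\,dH=2\lambda\,dG$. For small $q$ it must lie near a singular point of $E$ or near a multiple zero of $G$ on $E$. In the second case put $H\pm\eta=2\sqrt\lambda\,\zeta_\pm$. The equation becomes $\zeta_+\zeta_-=G$, with $G$ evaluated at $H=\sqrt\lambda(\zeta_++\zeta_-)$. This is a small deformation of an $A$-type singularity, whose vanishing cycles are differences of the exceptional classes. For generic parameters there are four cases.

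{\it Nodes of $E$.} The curve $E$ is isomorphic to $\tilde y^2=W_{E_8}=x^3+u^5+\cdots$, which has a node at ten values of $u$. There $G\ne0$, and $K_u$ is singular when the critical value of $H/\sqrt G$ equals $\pm2\sqrt\lambda$. We get twenty reflections.

{\it Colliding zeros of $G$.} The monodromy lies in the Weyl group of the vanishing cycles and fixes $N$ pointwise. It is therefore generated by reflections in roots orthogonal to $N$ \cite{humphreys}. By Eq.~(\ref{N}), the only differences of exceptional classes orthogonal to $N$ are $e_j^+-e_j^-$. These vanish near the two simple zeros of $g(m_j^2,u)$. We get eight reflections.

{\it The point $u=0$.} Here we return to the coordinate $y$. The surface and the form $\omega$ are then regular in $\rho$. At $\rho=0$ the curve $E$ is $y^2=4Q$, which is smooth, and $X=g_3^2z^2$. So $G$ has two double zeros at $z=0$ and a fourfold zero at $z=\infty$. The latter is present for all $\rho$, and its vanishing cycles are components of the fiber $z=\infty$, which lie in $N$. The former give no monodromy, by the previous argument.

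There is thus no monodromy in $\rho$, and the monodromy around $u=0$ has finite order. It can therefore be read off from the filtration. The map $\rho\to-\rho$ acts as $-1$ on $H^1(E)$, $e_j^+-e_j^-$ and $\nu_0$, and it fixes $\nu_\infty$. After the twist only $\nu_\infty$ changes sign, so $d_0=1$.

{\it The point $u=\infty$.} Put $\epsilon=u^{-1/6}$ and rescale to $u=1$. A parameter of dimension $d$ is then multiplied by $\epsilon^d$. At $\epsilon=0$ we have $H=x^2-4z-4xz^2$ and $G=x^2z^4$. The zeros of $G$ on $E$ have order ten at $(x,z)=(0,0)$, two at $(0,\infty)$ and four at $(\infty,\infty)$. Only the first can contribute monodromy. Near it, give $x$ and $\epsilon$ weight one and $\zeta_\pm$ weight five. Then
\begin{equation}\label{a9}
\zeta_+\zeta_-=(x^2-4\sigma^2\epsilon^2)\prod_{j=1}^4\Big(\frac{x^2}{4}-m_j^2\epsilon^2\Big)+(\hbox{terms of weight}\ge13).
\end{equation}
The ten roots are distinct, so there is no monodromy in $\epsilon$. The monodromy around $u=\infty$ therefore has finite order. It acts on the classes (\ref{six}) as at $u=0$. On $H^1(E)$ it has order six, as for $\tilde y^2=x^3+u^5$. Hence $d_\infty=1+4=5$.

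Equation~(\ref{a9}) also controls the expansion of $\omega$ in flat sections,
\begin{equation}\label{expand}
\omega=\epsilon^5\big(\omega^{(0)}+\epsilon\,\omega^{(1)}+\epsilon^2\omega^{(2)}+\cdots\big).
\end{equation}
The coefficient $\omega^{(1)}$ is the residue of $\Omega$. It lies in the five-dimensional invariant subspace, so it is determined by its pairings with the vanishing cycles of Eq.~(\ref{a9}). These pairings are a fixed multiple of the differences of the numbers $\pm m_j,\pm\sigma$. Thus the residues are linear in the masses and independent of $q$ and of the moduli.

On a simultaneous resolution, the periods are holomorphic functions of the vanishing periods and of the coefficients of the equation. The Casimirs $w_l$ of $\phi_1,\dots,\phi_7$ enter the coefficients as $\epsilon^lw_l$, and enter the vanishing periods only from order $\epsilon^3$ on. So $\omega^{(0)}$ is independent of the moduli. The only moduli dependence of $\omega^{(2)}$ is a term $w_2=\sum_{i\le7}\phi_i^2$ times a vector depending on $q$.

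Finally, $V$ has no invariant vector. The monodromies found above would force its image in $L$ to be a nonzero multiple of $\nu_0$. Its period would be single valued, bounded at all finite $u$, and asymptotic to a nonzero multiple of $\sigma/u$. This contradicts Liouville's theorem. Equation~(\ref{euler}) now gives
\begin{equation}\label{fourteen}
\dim H^1({\bf P}^1,j_*V)=20+8+1+5-2\cdot10=14 .
\end{equation}

\subsection{The prepotential}\label{iic}

For $\phi_1=\dots=\phi_7=0$ the surface $T$ has a $D_7$ singularity at $s=y=0$. We show in Sec.~\ref{iid} that there $u=\sigma^6/32$ and $X=\sigma^4m^{16}$. So $G$ is holomorphic and nonzero near this point, and Eq.~(\ref{AB}) applies when the $\phi_i$ are small compared with the masses.

This gives fourteen cycles with a nondegenerate intersection form. By Eq.~(\ref{fourteen}) they form a basis. Write $A_\gamma=\gamma\cdot a$ and $B_\gamma=\gamma\cdot a_D$, after adding $A$-cycles to the $B$-cycles to make the basis symplectic. Then $a_i=\phi_i+O(q)$.

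Let $\partial$ and $\partial'$ be derivatives with respect to the $w_l$ or $\log q$. The forms $\partial\omega\,du$ have no residue at infinity, so the Riemann bilinear relation applies:
\begin{equation}\label{bilinear}
\partial a\cdot\partial'a_D-\partial a_D\cdot\partial'a\ \propto\
\sum_p{\rm Res}_p\Big(\int^u\partial\omega\,du,\ \partial'\omega\,du\Big).
\end{equation}
At a finite point $u_0$ the fiber has only ADE singularities. The periods are then power series in a root of $u-u_0$. Hence $\partial\omega=O(|u-u_0|^{-1+\delta})$ for some $\delta>0$, its primitive vanishes at $u_0$, and there is no residue.

At infinity, Eq.~(\ref{expand}) gives $\partial\omega=O(u^{-7/6})$ for a derivative in the moduli. If both derivatives are of this kind, there is again no residue. Therefore $\partial a_D^i/\partial a_j$ is symmetric and $a_D=\partial{\cal F}/\partial a$.

If instead $\partial=q\,\partial_q$, the residue at infinity is proportional to $(\partial\omega^{(0)},\partial'\omega^{(2)})$. This is a function of $q$ times $\partial'w_2$. The left side of Eq.~(\ref{bilinear}) is $-\partial'(q\,\partial_q{\cal F})$, with $\partial_q$ taken at fixed $a$. We obtain a relation of Matone's type \cite{matone},
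\begin{equation}\label{matone}
q\,\partial_q{\cal F}=C(q)\,w_2+(\hbox{terms independent of }a).
\end{equation}
Since $a_D+a\log q$ is holomorphic at $q=0$, so is $C(q)$, and $C(0)=-\frac12$.

\subsection{The one-loop term}\label{iid}

We now evaluate Eq.~(\ref{cutoff}), to which the last term of Eq.~(\ref{main}) does not contribute. Take $\gamma$ with $\gamma\cdot\phi=\phi_i-\phi_j$. The conic fibers of $W=\xi$ degenerate at $\xi=P(v^2)/v^2$. An integration by parts in Eq.~(\ref{AB}) then gives
\begin{equation}\label{b0}
B_\gamma=-(\phi_i-\phi_j)\log q+\int_{\phi_j}^{\phi_i}\Big[2\log\frac{P(v^2)}{v^2}-\log f(v^2)\Big]dv-I_\gamma+O(q\log q),
\end{equation}
where $I_\gamma=\int_\gamma\log X\,\omega_0$. The explicit integral is the one-loop contribution of an $SO(16)$ vector multiplet and four vectors. It remains to find $I_\gamma$.

We need the value of $X$ at a node of $T$. Let $\phi_1=\phi_2$ and $z_1=\phi_1^2-\sigma^2$. At the node $y=0$, $z=z_1$ and
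\[
g=(z-z_1)^2B,\qquad B=uz^2+B_1z+B_0 .
\]
Comparing coefficients gives $g_3+2uz_1=B_1$ and $\beta^2=z_1^2B_0$. Hence $X=z_1^2\,{\rm disc}\,B$.

Since $\hat R^2-P=4sg$, we can write $\hat R=(s-\phi_1^2)R_1$. The monic cubic $R_1$ and the quadratic $B$ are uniquely determined by
\begin{equation}
R_1^2-4sB=\prod_{k=3}^8(s-\phi_k^2),\qquad R_1(0)=-\phi_3\cdots\phi_8 .
\end{equation}
Suppose $\sum_{k\ge3}\varepsilon_k\phi_k=0$ for signs with $\prod\varepsilon_k=-1$. Then $\prod_{k\ge3}(v+\varepsilon_k\phi_k)=R_1(v^2)+v\,l(v^2)$ with $l$ linear, and so $4B=l^2$. Thus ${\rm disc}\,B$, which has degree sixteen, vanishes on sixteen hyperplanes.

To fix the constant, set $\phi_1=\dots=\phi_7=0$. Then $R_1=s^3-\frac12\sigma^2s^2-\frac18\sigma^4s$ and $B=\frac1{32}\sigma^6s(s+\frac18\sigma^2)$. So $u=\sigma^6/32$ and ${\rm disc}\,B=m^{16}$. For $\gamma\cdot\phi=\phi_1-\phi_2$ we conclude that
\begin{equation}\label{node}
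X\big|_{\rm node}=(\phi_1^2-\sigma^2)^2\prod_{\mu\in{\bf 64},\ \mu\cdot\gamma=1}(\mu\cdot\phi+m).
\end{equation}

Next we pass to the surface $S=\{\tilde y^2=W_{E_8}\}$, on which $X$ is a polynomial. The map $\tilde y=(\Theta+2\Delta z)/\rho$ identifies $T$ with $S$ near the $D_7$ point, and $\omega_0\propto du\,dx/\tilde y$. The surface $S$ is a deformed $E_8$ singularity. Its periods are the values of the $E_8$ roots, it is singular only where one of them vanishes, and it has a simultaneous resolution \cite{km}.

As an elliptic fibration over $u$, $S$ is the Jacobian of $T$. Since $T$ has the section $z=0$, $y=2\beta$, their compactifications are isomorphic. The $D_8$ lattice of $T$ therefore embeds in the $E_8$ lattice with the same periods. So the $E_8$ roots, which we denote by $\hat\alpha$, are the $D_8$ roots together with one set of half-spin weights.

We now continue $I_\gamma$ to all $\phi_1,\dots,\phi_8$. The zero set of $X$ on $S$ consists of the two curves
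\begin{equation}
u=\rho^2,\qquad x=2\rho\beta,\qquad \tilde y=\pm(\rho g_1+\beta g_3),
\end{equation}
each an image of the $\rho$-plane. A class $\gamma$ in the $D_7$ lattice has zero intersection with each curve, as it does for small $\phi$. A transverse representative meets the cut $X\in{\bf R}_-$ in a 1-chain, whose endpoints can be joined inside the two curves. Let $\Gamma$ bound the resulting loop, oriented so as to compensate the jump of the logarithm, and set
\begin{equation}
I_\gamma=\int_\gamma\log X\,\omega_0-2\pi i\int_\Gamma\omega_0 .
\end{equation}
This is the usual regulator integral \cite{klm}. The $\rho$-plane is simply connected and $\omega_0$ vanishes on the curves. By Stokes' theorem, different choices therefore change $I_\gamma$ only by periods of $\omega_0$, which are linear in $\phi$. So $I_\gamma$ is holomorphic away from the hyperplanes $\hat\alpha\cdot\phi=0$, up to linear terms.

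On the simultaneous resolution the chains can be chosen in compact semialgebraic families. Hence $I_\gamma$ stays bounded as a hyperplane is approached within a sector. Its monodromy is then a linear function vanishing on that hyperplane, and locally
\[
I_\gamma=n_{\hat\alpha}(\gamma)\,(\hat\alpha\cdot\phi)\log(\hat\alpha\cdot\phi)+\hbox{holomorphic}.
\]
The symmetry of $\partial a_D/\partial a$ forces $n_{\hat\alpha}(\gamma)=n_{\hat\alpha}\,\hat\alpha\cdot\gamma$. Subtract these terms for all positive roots. The second derivatives of the remainder are entire and homogeneous of degree $-1$, so they vanish. Thus
\begin{equation}\label{Igamma}
I_\gamma=\sum_{\hat\alpha>0}n_{\hat\alpha}\,(\hat\alpha\cdot\gamma)(\hat\alpha\cdot\phi)\log(\hat\alpha\cdot\phi)+\hbox{linear}.
\end{equation}

When the sphere $\gamma$ shrinks, $I_\gamma/(\gamma\cdot\phi)$ tends to $\log X$ at the node. Compare this limit of Eq.~(\ref{Igamma}) with Eq.~(\ref{node}), and use Weyl invariance. We find $n_{\hat\alpha}=1$ for the roots with periods $\mu\cdot\phi+m$, $\mu\in{\bf 64}$. We find $n_{\hat\alpha}=2$ for those with periods $\sigma\pm\phi_i$, and $n_{\hat\alpha}=0$ for the $D_7$ roots.

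The terms with $n_{\hat\alpha}=2$ cancel the terms $2(\phi_i\pm\sigma)\log(\phi_i\pm\sigma)$ from the integral in Eq.~(\ref{b0}). What remains is the gradient of the perturbative part of Eq.~(\ref{prep}). This proves the first statement.

\subsection{The instanton corrections}\label{iie}

By Eq.~(\ref{matone}), the ${\cal F}_k$ are obtained by inverting the series $a(\phi,q)$. Performing the $\zeta$ integral,
\begin{equation}\label{series}
A_\gamma=\frac1{2\pi i}\int_{{\rm tube}(\gamma)}\frac{dV}{\sqrt{(W+qf_0u)^2-4qfX}},
\end{equation}
where the tube surrounds $\gamma\subset T$. Expand in $q$. Terms odd in $\rho$ are odd in $y$. They integrate to zero, because $y\to-y$ reverses both $\gamma$ and $dV$.

Each remaining term is a $\xi$-derivative of the period of a polynomial form on $W=\xi$. Such periods are entire and homogeneous in the eight roots of the deformed $P$, hence polynomial. The derivative acts by $\partial_\xi\phi_i=\phi_i/2P'(\phi_i^2)$. The coefficients of the series are therefore rational, with poles only at $\phi_i=\pm\phi_j$, $i,j\le8$.

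We must exclude poles at $\phi_i=\pm\sigma$. Let $\hat\alpha$ be the corresponding $D_8$ root. A cycle orthogonal to $\hat\alpha$ can avoid the node, so it suffices to treat $A_{\hat\alpha}$. The node is at $x=z=\beta=g_1=0$. Put
\[
X_\pm=x\pm2\rho\beta,\qquad \ell=4\Theta+4\Delta z+\lambda\,\frac{f-f_0}{z},
\]
so that $H=X_+X_-+\lambda f-z\ell$. Then
\begin{equation}
\frac1{\sqrt{H^2-4\lambda fX}}=\oint\frac{d\kappa}{2\pi i\kappa}\ \frac1{(X_-+\kappa)(X_++\lambda f/\kappa)-z\ell}.
\end{equation}
So $A_{\hat\alpha}$ is the average over $\kappa$ of a period of the surface $(X_-+\kappa)(X_++\lambda f/\kappa)=z\ell$. Near the node, this family is simultaneously resolved by blowing up $X_-+\kappa=z=0$. Its period is thus holomorphic in $\phi$, $\kappa$ and $q/\kappa$. The average is holomorphic in $\phi$ and $q$, as required.

It follows that ${\cal F}_k$ has poles only at the roots of $SO(14)$ and is polynomial in the masses. Homogeneity and Weyl invariance are inherited from Eq.~(\ref{main}).

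Now consider a generic point of a hyperplane $t=\alpha\cdot a=0$. Hold the orthogonal components of $a$ fixed, and put $\Pi=(t,t_D)$ with $t_D=2\partial_t{\cal F}$. By the singularities of the pure $SU(2)$ theory we mean the following.
\begin{itemize}
\item There is a local coordinate $c$ on the Coulomb branch, holomorphic in $q$ and proportional to $t^2$ to leading order at $q=0$.
\item $\Pi$ is singular only at $c=\pm2\sqrt q$. There a monopole and a dyon become massless, with the monodromies of \cite{sw}.
\item At fixed $c\ne0$, both $t$ and $t_D+t\log q$ are holomorphic at $q=0$.
\end{itemize}
Our geometry has this property, with $c=c_\alpha$. Indeed, $\pi_\alpha(\xi)$ is $\sqrt{c-\xi}$ times a nonvanishing holomorphic function. The integrals (\ref{AB}) then run over the two cycles of the pure $SU(2)$ curve $\zeta+q/\zeta=c-v^2$. This proves the second statement.

The third statement is a form of the holomorphy argument of \cite{sw}. Related recursions, which determine instanton terms from perturbative data or from their poles, appear in \cite{blowup,poles}. Let ${\cal F}'$ be another series satisfying the first two statements, with local periods $\Pi'$.

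Write $[\Pi,\Pi']=tt_D'-t_Dt'$. The brackets $[\Pi,\Pi']$, $[\Pi',\partial_c\Pi]$ and $[\Pi,\partial_c\Pi]$ are monodromy invariant. The logarithms cancel in them, so they are holomorphic in $c$ and $q$. The first vanishes at $c=\pm2\sqrt q$, where the same charge is massless for $\Pi$ and $\Pi'$. The third is nonzero near $c=q=0$, because $t_D/t=4\log t-\log q+\hbox{const}+O(t^2)$ at leading order in $q$. Therefore
\begin{equation}
\Pi'=k_0\Pi+k_1(c^2-4q)\,\partial_c\Pi
\end{equation}
with $k_0$ and $k_1$ holomorphic.

The one-loop terms agree, so $k_0$ is a constant at $c=q=0$. We set it to one by rescaling $q$ and $c$ in $\Pi'$. We may also reparametrize $\Pi'$ by $c\to c+(c^2-4q)h(c,q)$, and we use this to make $\Pi'=\Pi$ at $q=0$.

Suppose that $\Pi'=\Pi+O(q^j)$. A further reparametrization removes the order $q^j$ term of $k_1$, leaving $\Pi'=(1+q^jk(c))\Pi+O(q^{j+1})$. At fixed $t$ this gives
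\begin{equation}
2\,\partial_t({\cal F}'_j-{\cal F}_j)=k\,(t_D-t\,\partial_tt_D)\big|_{q\to0}=-4t\,k\,\big(1+O(t^2)\big).
\end{equation}
If the left side vanishes, then $k=0$ and we proceed to order $j+1$. Otherwise the equation shows that ${\cal F}_j'-{\cal F}_j$ is regular at $t=0$.

By Weyl invariance the difference then has no poles at all. It is a Weyl invariant quadratic polynomial, that is, a multiple of $a^2$ plus a function of the masses. The multiple of $a^2$ is absorbed by $q\to q(1+\hbox{const}\cdot q^j)$, and the induction continues. This proves the third statement.

As a check we compute the first instanton. Near $\phi_1=\phi_2$ the critical value of $W$ is $-t^2\prod_{k=3}^8(\phi_1^2-\phi_k^2)$. By Eq.~(\ref{node}), to leading order in $t$,
\begin{equation}
\frac1{c^2}=\frac{M_\alpha}{t^4D_\alpha},\qquad
M_\alpha=\prod_{\mu\cdot\alpha=1}(\mu\cdot a+m_\mu),\qquad
D_\alpha=\prod_{\alpha'\cdot\alpha=1}\alpha'\cdot a ,
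\end{equation}
where $\alpha'$ runs over roots. Equation~(\ref{AB}) gives $t=(\phi_1-\phi_2)(1-q/4c^2+\cdots)$. By Eq.~(\ref{matone}) the polar part of ${\cal F}_1$ is then $-t^2/8c^2$. Hence, up to a quadratic polynomial,
\begin{equation}
{\cal F}_1=-\frac1{16}\sum_\alpha\frac{M_\alpha}{(\alpha\cdot a)^2D_\alpha}.
\end{equation}
For $N_f\le2$, where the blowup equations apply, the polynomial is absent on dimensional grounds. The result then agrees with the four-dimensional limit of the one-instanton formula of \cite{blowup}, up to the normalization of $\Lambda$.

\subsection{The Calabi--Yau for $SO(13)$}\label{iif}

A massless vector can break $SO(14)$ to $SO(13)$, under which the ${\bf 64}$ stays irreducible. The prepotential does not depend on the Higgs expectation value. The $SO(13)$ theory is therefore obtained by setting $m_4=0$ and restricting to $a_7=0$ \cite{aps}. We need this locus in terms of the $\phi_i$.

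The threefold (\ref{main}) acquires a node when the conic $\zeta=0$, $s=m_j^2$ degenerates. This happens at
\begin{equation}\label{quark}
\big(R(m_j^2)-\tfrac14qf_0\big)^2=4m_j^2\,Q(m_j^2).
\end{equation}
By Sec.~\ref{iib}, the period of the vanishing 3-sphere is a fixed rational combination of $a$, $a_D$ and the masses. For $q\to0$ it is the area $\phi_i\mp m_j$ of a disc in $T$ ending on the conic. It is therefore exactly $a_i\mp m_j$.

Take $j=4$ and $i=7$. Since $Q(0)\neq0$ at $\phi_7=0$, each branch of Eq.~(\ref{quark}) is regular as $m_4\to0$. Thus $a_7=0$ is the locus $R(0)=qf_0/4$. The $SO(13)$ theory with a ${\bf 64}$ and three vectors is solved by Eq.~(\ref{main}) with
\begin{equation}\label{so13}
f=s\prod_{j=1}^3(s-m_j^2),\qquad
\phi_1\cdots\phi_7=\frac{qm}{2}\prod_{j=1}^3(4m^2-m_j^2).
\end{equation}
Fewer vectors are obtained by decoupling, as before.

For a massless spinor the solution reduces to a curve. Now $\beta=f_0=0$ and $X=x^2$, and we can write
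\[
R=s(s^3+r_1s^2+r_2s+r_3),\qquad Q=s(r_4s^2+r_5s+r_6).
\]
Rescaling $\zeta$ by $4sx$ turns Eq.~(\ref{main}) into $W=4s\vartheta x$, with $\vartheta=\zeta+qf/(16s^2\zeta)$. Put $Z=s+\vartheta$ and $R_2=Z^2+r_1Z+r_2$. Completing the square in $y$ gives
\begin{equation}
(y-2s\vartheta\rho)^2=4s\big[u^2+(sR_2+r_3)u+r_4sZ+r_5s+r_6\big].
\end{equation}
Integrating out this conic leaves the curve
\begin{equation}\label{curve}
(sR_2+r_3)^2=4(r_4sZ+r_5s+r_6),\qquad \lambda_{SW}=\sqrt s\,\frac{d\zeta}{\zeta}.
\end{equation}

This allows a comparison with earlier work. Keep only one vector of $SO(13)$ and make it massless, so that $\vartheta=\zeta+\Lambda^4/\zeta$. The theory can then be Higgsed to $SO(12)$ with a full ${\bf 32}$ and a full ${\bf 32}'$. The solution of \cite{ag}, with the chiralities assigned as in \cite{tt}, is Eq.~(\ref{general}) with $q=\Lambda^4$ and
\begin{equation}
W=x^2-Zy^2+2ey+ZR_2^2+\tilde R(Z),\qquad G=(y-R_2)^2(y+R_2)^2 ,
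\end{equation}
where $e$ is the Pfaffian and $\tilde R$ is quadratic. Rescaling $\zeta$ by $R_2^2-y^2$ and putting $s=Z-\vartheta$ gives $x^2-sy^2+2ey+sR_2^2+\tilde R=0$. This conic degenerates on $s^2R_2^2+s\tilde R+e^2=0$. That is Eq.~(\ref{curve}), with $\tilde R=2r_3R_2-4r_4Z-4r_5$ and $e^2=r_3^2-4r_6$, and the differentials also agree.

\section{Conclusions}\label{iii}

The $SO(14)$ theory with a ${\bf 64}$ and up to four vectors is solved by Eq.~(\ref{main}), or equivalently by the elliptic threefold (\ref{weier}). The $SO(13)$ theory with a full ${\bf 64}$ and up to three vectors is solved by the specialization (\ref{so13}). Together with \cite{ag,ty,tt,cdt}, this provides a geometry for every conformal $SO(N)$ theory with vectors and spinors in the list of \cite{bt}.

We showed that the periods define a prepotential with the full one-loop term of the gauge theory. Given the standard semiclassical description of the gauge theory, its instanton corrections agree with those of the geometry to all orders. In the conformal case this holds up to the usual freedom of redefining the coupling. The geometry also reproduces the one-instanton formula of \cite{blowup} and a known $SO(12)$ solution.

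We have not determined the relation between $q$ and the coupling of a particular regularization, and we have not studied the strongly coupled limits in $q$. Since the equations are algebraic in $q$, they give a starting point for finding the S-dual descriptions. It would also be interesting to find a string compactification that produces Eq.~(\ref{weier}).

\end{document}
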